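\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\twin}{twin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Kernels of trees and the tree alternative property]{Kernels of Trees and the Range of the Tree Alternative Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
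Two trees are \emph{twins} if each embeds in the other. The \emph{kernel} of a tree is the union of the subdivisions of the binary tree which it contains. Laflamme, Pouzet and Sauer proved that a tree with empty kernel has one or infinitely many twins. We obtain the same conclusion whenever the automorphisms of the kernel, or the embeddings of the tree, preserve a non-empty finite set of vertices or of ends. Every other kernel of size below the first inaccessible cardinal is, for each $n\geq 1$, the kernel of a tree with exactly $n$ twins.

We then prove that every countable tree has either at most $\aleph_0$ or exactly $\cont$ twins, and we deduce Thomass\'e's conjecture for countable scattered trees. We also settle a problem of Laflamme, Pouzet and Sauer on embeddings which do not map the kernel onto itself.
\end{abstract}
\maketitle

\section{Introduction}

By a tree we mean a connected acyclic graph, of any cardinality. An \emph{embedding} is an injective map which preserves adjacency, and an \emph{embedding of $T$} is an embedding of $T$ into itself. Two trees are \emph{equimorphic}, or \emph{twins}, if each embeds in the other, and $\twin(T)$ is the set of isomorphism types of twins of $T$. The tree $T$ has the \emph{tree alternative property} if $\twin(T)$ is a singleton or is infinite.

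Bonato and Tardif \cite{BT} proved this property for rayless trees and conjectured it for all trees. Tyomkyn \cite{Ty} proved the version for rooted trees. He conjectured that a locally finite tree with a non-surjective embedding has infinitely many twins unless it is a ray. Laflamme, Pouzet and Sauer \cite{LPS} proved both conjectures for \emph{scattered} trees, those containing no subdivision of the binary tree. Their proof covers the larger class of stable trees. By an observation of Abdi \cite{Ab1} (see also Hamann \cite{Ham}), these are the trees whose embeddings all preserve the same vertex, edge or double ray, or all preserve the same end \emph{forward}, meaning that each maps some ray of this end into itself. Abdi also treated leafless trees \cite{Ab2} and locally finite trees with a parabolic embedding \cite{Ab1}. (Parabolic embeddings are defined in Section \ref{sec:emb}.)

Both conjectures are false in general. Following an idea of Tateno, Abdi, Laflamme, Tateno and Woodrow \cite{ALTW} constructed locally finite trees with any prescribed finite number of twins. The question is thus how far beyond scattered trees the alternative extends. We answer it in terms of the \emph{kernel} $\Ker(T)$, introduced in \cite[Section 6.1]{LPS}. This is the union of all subdivisions of the binary tree contained in $T$. It is empty if $T$ is scattered, and a subtree otherwise.

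\begin{definition}
A tree is \emph{elementary} if some non-empty finite set of vertices or of ends is preserved by all its automorphisms.
\end{definition}

Our first main result is the following. The case $K=\emptyset$ is the theorem of \cite{LPS}.

\begin{theorem}\label{main-kernel}
Let $K$ be the kernel of some tree.
\begin{enumerate}[(i)]
\item If $K$ is empty or elementary, then every tree with kernel $K$ has the tree alternative property.
\item Suppose that $K$ is neither empty nor elementary, and that there is no inaccessible cardinal $\leq |K|$. Then for every integer $n\geq1$ there is a tree with kernel $K$ and exactly $n$ twins. It can be chosen countable if $K$ is locally finite.
\end{enumerate}
\end{theorem}

Here inaccessible means strongly inaccessible. The proof is in Section \ref{sec:kernel}. We have not determined the exact range of cardinals for which (ii) holds, but in the presence of large cardinals some bound is necessary (Remark \ref{rem:large}).

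Part (i) rests on the next result. Its second item removes the restriction to ends preserved forward, and its first item removes local finiteness from Abdi's theorem. \emph{Lean} trees are defined by a local condition in Section \ref{sec:lean}; all locally finite trees are lean.

\begin{theorem}\label{main-ends}
Let $T$ be a tree which is not a ray.
\begin{enumerate}[(i)]
\item If $T$ is not lean, or has a parabolic embedding, then $\twin(T)$ is infinite.
\item Suppose that some non-empty finite set of vertices or of ends is preserved by every embedding of $T$. If $T$ is lean and every embedding agrees at some vertex with an automorphism, then $|\twin(T)|=1$. Otherwise $\twin(T)$ is infinite. If $T$ is locally finite, the first case occurs if and only if every embedding is onto.
\end{enumerate}
\end{theorem}

Theorem \ref{main-ends} is proved in Subsection \ref{sub:proof-ends}. It is asked in \cite[Section 6.1]{LPS} whether a tree must have infinitely many twins if one of its embeddings does not map the kernel onto itself. The answer, obtained in Section \ref{sec:kernel}, depends on the size of the kernel.

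\begin{theorem}\label{main-problem}
If $|\Ker(T)|<\cont$ and $f[\Ker(T)]\neq\Ker(T)$ for some embedding $f$ of $T$, then $\twin(T)$ is infinite. On the other hand, there is a tree $T$ with such an embedding for which $|\Ker(T)|=\cont$ and $|\twin(T)|=1$.
\end{theorem}

We turn to the exact number of twins. A \emph{sibling} of a relational structure $R$ is a structure $S$ such that each of $R$ and $S$ is isomorphic to an induced substructure of the other. The twins of a tree are its connected siblings. Thomass\'e \cite{Th} conjectured that a countable structure has $1$, $\aleph_0$ or $\cont$ siblings up to isomorphism. By \cite{ALTW}, other finite values occur for trees. Our second main result says that for trees these are the only exceptions.

\begin{theorem}\label{main-count}
If $T$ is a countable tree, then $|\twin(T)|\leq\aleph_0$ or $|\twin(T)|=\cont$. The number of siblings of $T$ is $|\twin(T)|$, $\aleph_0$ or $\cont$.
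\end{theorem}

This is proved in Section \ref{sec:count}, together with a structural criterion which separates the two cases (Theorem \ref{thm:thin}). The corresponding question for the topological minor relation was recently settled by Wu and Lu \cite{WL}. Their proof uses well-quasi-ordering, which fails for embeddings. From Theorems \ref{main-kernel}, \ref{main-ends} and \ref{main-count} we obtain at once:

\begin{corollary}
Let $T$ be a countable tree which is scattered, or has an elementary kernel, or has a non-empty finite set of vertices or of ends preserved by every embedding. Then the number of twins and the number of siblings of $T$ belong to $\{1,\aleph_0,\cont\}$.
\end{corollary}

The construction behind Theorem \ref{main-kernel}(ii) also gives a short proof of a stronger form of the counterexample of \cite{ALTW} (Subsection \ref{sub:cubic}).

\begin{theorem}\label{main-cubic}
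For every integer $n\geq 1$ there is a tree of maximum degree three with exactly $n$ twins, none of which has a non-trivial automorphism.
\end{theorem}

Thus it is the kernel, and not the tree itself, which has to be elementary. Also, a tree of maximum degree three is a topological minor of every non-scattered tree. Hence the scattered trees form the largest class of trees which is closed under topological minors and in which the alternative holds throughout.

\section{Basic definitions}\label{sec:def}

We identify a subtree with its set of vertices. An \emph{end} is a class of rays, two rays being equivalent if they have a common tail. Embeddings preserve distances and act injectively on ends. A map \emph{preserves} a set if it sends this set into itself. We write $S\leq T$ if $S$ embeds in $T$, $S\equiv T$ if $S$ and $T$ are twins, $S\simeq T$ if they are isomorphic, and $S<T$ if $S\leq T$ and $S\not\equiv T$. Up to isomorphism, the twins of $T$ are exactly the subtrees $S$ such that $f[T]\subseteq S\subseteq T$ for some embedding $f$ of $T$.

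The same notation applies to rooted trees, where all maps must send root to root. A rooted tree is \emph{trivial} if it has one vertex. If $v$ is a vertex of a rooted tree $T$, then $T_v$ is the subtree, rooted at $v$, formed by $v$ and its descendants.

If $x$ and $y$ are adjacent in $T$, let $T[x,y]$ be the component of $y$ in $T\setminus\{x\}$, rooted at $y$. These rooted trees are the \emph{branches} at $x$. For a rooted tree $A$, let $\mu_x(A)$ be the number of branches at $x$ which are isomorphic to $A$. If $H$ is a tree with root $r$, we write $\mu_H$ for $\mu_r$. This function determines $H$ up to isomorphism. For rooted trees $H$ and $X$, let $H*X$ be obtained from $H$ by adding $X$ as a new branch at the root.

\begin{lemma}\label{lem:kernel}
If $S$ is a subtree of $T$ and all components of $T\setminus S$ are scattered, then $\Ker(T)=\Ker(S)$.
\end{lemma}

\begin{proof}
Let $B\subseteq T$ be a subdivision of the binary tree, and suppose that $v\in B\setminus S$. At least two branches of $T$ at $v$ are non-scattered. Only one of them can meet $S$, a contradiction. Hence $B\subseteq S$.
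\end{proof}

\section{Automorphisms and embeddings}\label{sec:emb}

We use three known results. The first is due to Halin.

\begin{theorem}[{\cite[Theorem 5]{Hal}}]
An embedding of a tree fixes a vertex, reverses an edge, or maps some ray properly into itself.
\end{theorem}

In the first two cases the embedding $f$ is \emph{elliptic}. In the third case, prolong the ray backward, by taking preimages, for as long as possible. We obtain a path $D=(x_i)$, the \emph{axis}, and an integer $p\geq1$, the \emph{period}, with $f(x_i)=x_{i+p}$ for all $i$. Either $D$ is indexed by $\Z$, and $f$ is \emph{hyperbolic}, or $D$ is indexed by $\N$ and $x_{p-1}\notin f[T]$, and $f$ is \emph{parabolic}. This terminology is that of \cite{Ham}.

Let $H_i$ be the component of $x_i$, rooted at $x_i$, after the edges of $D$ have been deleted. Then $f$ embeds $H_i$ into $H_{i+p}$. It follows that every vertex, and every end other than those of $D$, has an infinite orbit under $f$.

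\begin{theorem}[{\cite[Theorem 1.1]{LPS}}]\label{thm:LPS}
A scattered tree has a vertex, an edge, or a non-empty set of at most two ends which is preserved by all its embeddings.
\end{theorem}

\begin{theorem}[Pays and Valette \cite{PV}]\label{thm:PV}
If a group of automorphisms of a tree preserves no vertex, no edge, no end and no pair of ends, then it contains a free group of rank two which acts freely on the vertices.
\end{theorem}

\section{Lean trees}\label{sec:lean}

In this section we show that if $T$ has finitely many twins, then each rooted tree $(T,x)$ has only one. The arguments are related to those of \cite{BT,Ty}, from which we take the idea of replacing all branches of a given kind at once. The difference is that the resulting trees have to be distinguished without the help of a root.

A \emph{chain} at $x$ is an infinite sequence $B_0\leq B_1\leq\cdots$ of distinct, possibly isomorphic, branches at $x$. Two chains are \emph{disjoint} if they have no term in common. Let $J(x)$ be the set of isomorphism types of finite rooted trees which embed in a term of some chain at $x$.

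\begin{definition}
A vertex $x$ \emph{absorbs} a finite rooted tree $A$ if there is a non-empty family of at least $\mu_x(A)$ pairwise disjoint chains at $x$, all of whose terms $B$ satisfy $A<B$. A tree is \emph{lean} if no vertex absorbs any finite rooted tree.
\end{definition}

A chain splits into infinitely many disjoint chains, so the family may always be taken infinite. Hence absorption is not affected by adding or removing finitely many branches at $x$. In particular, the branches of a lean tree are lean, and so are the trees $H_i$ of Section \ref{sec:emb}.

The set $J(x)$ is closed downward and has finitely many members of each size. By K\H{o}nig's lemma, it is finite or contains a sequence $A_0<A_1<\cdots$. If it is finite, then all terms of chains at $x$ are finite and belong to $J(x)$.

\begin{lemma}\label{lem:J}
If $x$ is a vertex of a lean tree, then $J(x)$ is finite. On $J(x)$ the function $\mu_x$ takes infinite values and is strictly decreasing. Outside $J(x)$ it takes finite values.
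\end{lemma}

\begin{proof}
Let $A<B$ in $J(x)$. Some chain has all its terms $\geq B$. Since $A$ is not absorbed, $\mu_x(A)>\aleph_0$. If $\mu_x(B)$ is infinite, then the copies of $B$ form $\mu_x(B)$ disjoint chains. Thus $\mu_x(A)>\mu_x(B)$ in every case. There is no infinite decreasing sequence of cardinals, so $J(x)$ is finite. If $A$ is maximal in $J(x)$, then a chain with terms $\geq A$ consists of copies of $A$, so $\mu_x(A)$ is infinite. Finally, infinitely many isomorphic branches yield a chain.
\end{proof}

\begin{lemma}\label{lem:rooted}
A lean rooted tree is isomorphic to each of its twins.
\end{lemma}

\begin{proof}
Let $H$ be lean, with root $r$, and let $H'\equiv H$. It suffices to find a bijection between the branches at the two roots which matches equimorphic branches. Indeed, the branches of $H$ are lean, so we can then repeat the argument and build an isomorphism level by level.

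Embeddings $H\to H'$ and $H'\to H$ induce injections $f$ and $g$ between the two sets of branches, with $B\leq f(B)$ and $B'\leq g(B')$. Call a branch \emph{small} if its type is in $J(r)$, and \emph{large} otherwise. Both $f$ and $g$ send large branches to large branches. A large branch of $H$ is periodic under $gf$, since otherwise its orbit would be a chain. Hence $gf$ permutes the large branches of $H$. It follows that $f$ and $g$ are bijections between the sets of large branches, and that $B\equiv f(B)$ for large $B$.

By injectivity, $f$ and $g$ now send small branches to small branches. So, for each $A\in J(r)$, the trees $H$ and $H'$ have equally many small branches $\geq A$, and equally many small branches $>A$. By Lemma \ref{lem:J}, the first number is the infinite cardinal $\mu_H(A)$, and the second is smaller. Therefore $\mu_{H'}(A)=\mu_H(A)$.
\end{proof}

\begin{lemma}\label{lem:missed}
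Let $h$ be an embedding of a tree $T$ which fixes a vertex $r$, and let $v\notin h[T]$. Then there is a chain $T[x,y_0]\leq T[x,y_1]\leq\cdots$ whose first term contains $v$ but not $r$, and such that $y_i\in h[T]$ for all $i\geq 1$.
\end{lemma}

\begin{proof}
The vertex $v$ is not periodic under $h$. Let $y_0$ be the first non-periodic vertex on the path from $r$ to $v$, and let $x$ be its predecessor. Choose $k\geq1$ with $h^k(x)=x$, and put $y_i=h^{ki}(y_0)$.
\end{proof}

\begin{proposition}\label{prop:absorb}
Let $A$ be a finite rooted tree, and let $R$ be the set of vertices of $T$ which absorb $A$. If $R\neq\emptyset$, then $\twin(T)$ is infinite. If $R$ is infinite, then $|\twin(T)|\geq\cont$.
\end{proposition}

\begin{proof}
Vertices of $R$ have infinite degree, so they lie in no finite branch, and finite branches at vertices of $R$ are pairwise disjoint. For $c\colon R\to\N$, let $T^c$ be obtained from $T$ by deleting, at each $z\in R$, all branches isomorphic to $A$, and adding $c(z)$ new copies of $A$. Let $U$ be either $(T,r)$ with $r\in R$, or a branch $T[x,y]$ such that $x$ and $y$ are not deleted. Let $U^c$ be $(T^c,r)$ or $T^c[x,y]$ accordingly.

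\begin{claim}\label{claim:limit}
$U\equiv U^c$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:limit}.}
The replacement at a single vertex $z$ changes $U_z$ into an equimorphic rooted tree. To see this, take an infinite family of chains witnessing that $z$ absorbs $A$ in $U_z$, and embed each term into the next one. The first terms become free, and they can receive either the old or the new copies of $A$.

Let $U^k$ be obtained from $U$ by making the replacements at the vertices of depth less than $k$. By the preceding paragraph there are embeddings $f_k\colon U^k\to U^{k+1}$ and $g_k\colon U^{k+1}\to U^k$ which fix all vertices of depth at most $k$. Moreover $U^k$ and $U^c$ agree up to depth $k$. At a vertex of depth $d$, the values of $f_k\cdots f_0$ and of $g_0\cdots g_k$ do not depend on $k\geq d$. These eventual values define embeddings $U\to U^c$ and $U^c\to U$. \hfill$\Box$

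\smallskip
Thus $T^c$ is a twin of $T$. At each surviving vertex the branches in $T^c$ are equimorphic to the corresponding branches in $T$, except for the copies of $A$ at vertices of $R$. New vertices have finite degree. Hence $R$ is also the set of vertices which absorb $A$ in $T^c$. The range of $c$ is the set of values $\mu_z(A)$ at these vertices, so it is an isomorphism invariant of $T^c$. Both assertions follow.
\end{proof}

In particular, \emph{if $\twin(T)$ is finite, then $T$ and all its twins are lean.}

\section{Ends}\label{sec:ends}

\subsection{Cancellation}

\begin{lemma}\label{lem:cancel}
Suppose that $H*X\simeq H'*X'$, and that $\mu_H$ and $\mu_{H'}$ are finite at $X$ and at $X'$. Then $H\simeq H'$ if and only if $X\simeq X'$. If $H\not\simeq H'$, then $X'$ is the only type at which $\mu_H>\mu_{H'}$.
\end{lemma}

\begin{proof}
We have $\mu_H+\delta_X=\mu_{H'}+\delta_{X'}$, where $\delta_X$ is the indicator function of the type of $X$. If $X\simeq X'$, then $\mu_H=\mu_{H'}$. Otherwise $\mu_H(X')=\mu_{H'}(X')+1$ and $\mu_H(X)+1=\mu_{H'}(X)$, and the two functions agree elsewhere.
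\end{proof}

For a sequence $a=(A_1,\dots,A_p)$ of rooted trees and a rooted tree $X$, put
\[
aX=A_1*(A_2*(\cdots*(A_p*X))).
\]
Let $a^\infty X$ be the union of the trees $X\subset aX\subset a^2X\subset\cdots$, together with a distinguished end, namely that of the ray through their roots.

\begin{lemma}\label{lem:marker}
Let $A_1,\dots,A_p$ and $B$ be lean rooted trees with $A_1\not\simeq B$, and let $Y_1,Y_2,\dots$ be pairwise non-isomorphic rooted trees. Then the trees $a^\infty(B*Y_m)$, with their distinguished ends, have infinitely many isomorphism types.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:J} there is an integer $N$ such that $\mu_B$ and all $\mu_{A_i}$ are finite at every tree with more than $N$ vertices. After discarding finitely many $m$, we may assume that each $Y_m$ has more than $N$ vertices, and that no $Y_m$ is the only type at which $\mu_{A_1}>\mu_B$.

Suppose that infinitely many of our trees are isomorphic to one of them. Each of the isomorphisms eventually shifts the distinguished ray by some integer, and two of these integers are congruent modulo $p$. Composing one of these two isomorphisms with the inverse of the other, we obtain
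\[
a^i(B*Y_m)\simeq a^j(B*Y_{m'})
\]
for some $m\neq m'$ and $i\geq j$. By Lemma \ref{lem:cancel}, $a^{i-j}(B*Y_m)\simeq B*Y_{m'}$. If $i=j$, the same lemma gives $Y_m\simeq Y_{m'}$. If $i>j$, it shows that $Y_{m'}$ is the only type at which $\mu_{A_1}>\mu_B$. Both are excluded.
\end{proof}

\subsection{A set of ends preserved}

\begin{proposition}\label{prop:end}
Suppose that $T$ is not a ray, that $\twin(T)$ is finite, and that a non-empty finite set $E$ of ends is preserved by every embedding. Then every non-elliptic embedding $f$ is hyperbolic and agrees on its axis with an automorphism.
\end{proposition}

\begin{proof}
The tree $T$ is lean. Let $D$ be the axis of $f$ and $p$ its period. Each member of $E$ has a finite orbit under $f$, so it is an end of $D$. Fix $e\in E$. Number $D=(x_i)$ so that $i$ increases towards $e$, and let $H_i$ be the tree attached at $x_i$. With this numbering $f$ shifts the indices by $p$ or by $-p$.

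A \emph{variant} is a tree $S$ obtained by attaching rooted trees $H'_i$ to $D$ in place of the $H_i$, such that there are embeddings $T\to S$ and $S\to T$ which shift $D$ along itself. Fix an integer $m$, non-negative if $D$ is a ray. Replacing any of the trees $H_i$ by $H_{i+mp}$ gives a variant, because either $H_i\leq H_i'\leq H_{i+mp}$ for all $i$, or the reverse inequalities hold for all $i$.

If $h\colon S\to S'$ is an isomorphism of variants, then the composite $T\to S\to S'\to T$ preserves $E$. Its first and last factors fix the ends of $D$, so $h(e)\in E$. Since $\twin(T)$ and $E$ are finite,
\begin{equation}\label{eq:finite}
\text{the pairs $(S,e)$, with $S$ a variant, have finitely many isomorphism types.}
\end{equation}
Let $I=\{i: H_i\not\simeq H_{i+p}\}$. The next claim follows the treatment of non-regular ends in \cite[Section 9]{LPS}.

\begin{claim}\label{claim:bounded}
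The set $I$ is bounded above.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:bounded}.}
Suppose not. For each $M\subseteq I\cap\N$, form a variant by replacing $H_i$ by $H_{i+p}$ for all $i\in M$. This gives $\cont$ distinct sequences $(H'_i)_{i\geq0}$ of types, over a countable alphabet. If two of the pairs $(S,e)$ are isomorphic, then a tail of one sequence is equal to a tail of the other. Each sequence is related in this way to only countably many others. This contradicts \eqref{eq:finite}. \hfill$\Box$

\smallskip\noindent
{\bf Case 1:} $f$ is parabolic. As $T$ is not a ray, some $H_k$ is non-trivial, and then so are $H_{k+p},H_{k+2p},\dots$. So we may take $k$ larger than all members of $I$. Put $a=(H_{k+p},\dots,H_{k+1})$. For $m\geq1$, let $S_m$ be obtained by making $H_i$ trivial for all $i\leq k+mp$. This subtree contains $f^j[T]$ for large $j$, so it is a variant. We have $(S_m,e)\simeq a^\infty(B*Y_m)$, where $B$ is trivial and $Y_m$ is a path with $k+mp$ vertices. By Lemma \ref{lem:marker}, this contradicts \eqref{eq:finite}.

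\smallskip\noindent
{\bf Case 2:} $f$ is hyperbolic. If $I=\emptyset$, then the restriction of $f$ to $D$ extends to an automorphism, as required. Suppose that $I\neq\emptyset$, and renumber so that $\max I=0$. Put $a=(H_p,\dots,H_1)$ and $Z_i=T[x_{i+1},x_i]$. Then $Z_i=H_i*Z_{i-1}$, and $Z_{mp}\simeq a^mZ_0$ for $m\geq0$. The trees $Z_i$ are infinite, so by Lemma \ref{lem:J} we may apply Lemma \ref{lem:cancel} to them. Either $H_i\leq H_{i+p}$ and $Z_i\leq Z_{i+p}$ for all $i$, or the reverse inequalities hold for all $i$.

We have $Z_0\not\equiv Z_p$. Indeed, $H_p*Z_{-1}$ lies between $Z_0=H_0*Z_{-1}$ and $Z_p=H_p*Z_{p-1}$ in the embeddability order. So $Z_0\equiv Z_p$ would give $H_0*Z_{-1}\simeq H_p*Z_{-1}$ by Lemma \ref{lem:rooted}, and then $H_0\simeq H_p$, whereas $0\in I$.

If $Z_{mp}\simeq Z_{m'p}$ with $0\leq m<m'$, then cancellation gives $Z_0\simeq Z_{(m'-m)p}$, and monotonicity gives $Z_0\equiv Z_p$. Thus the trees $Z_{mp}\simeq H_p*Z_{mp-1}$, $m\geq1$, are pairwise non-isomorphic, and hence so are the trees $Z_{mp-1}$. Let $S_m$ be the variant obtained by replacing the single tree $H_{mp}$ by $H_0$. Then $(S_m,e)\simeq a^\infty(H_0*Z_{mp-1})$. By Lemma \ref{lem:marker}, this contradicts \eqref{eq:finite}.
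\end{proof}

\subsection{Parabolic embeddings}

A \emph{long comb} consists of a ray, its \emph{spine}, and countably infinitely many further rays, its \emph{teeth}. All these rays are disjoint, and the first vertices of the teeth are joined to distinct vertices of the spine. A long comb is scattered, and every subdivision of the binary tree contains one. Combs with finite teeth, missed by an embedding, were used by Tyomkyn \cite{Ty} for locally finite trees.

\begin{lemma}\label{lem:comb}
Suppose that $\twin(T)$ is finite, that $f$ is an embedding of $T$, and that $T\setminus f[T]$ contains a long comb. Then there are subtrees $S_t$, $t\in\R$, between $f[T]$ and $T$, all with kernel $f[\Ker(T)]$, such that for every $r\in f[T]$ the rooted trees $(S_t,r)$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
The shortest path $P$ from $f[T]$ to the spine meets at most one tooth. Index the teeth which it does not meet by $\Q$. Let $S_t$ consist of $f[T]$, the path $P$, the spine, and the teeth of index less than $t$. Its kernel is $f[\Ker(T)]$ by Lemma \ref{lem:kernel}.

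If $s<t$, an isomorphism $(S_t,r)\to(S_s,r)$ is an embedding of $S_t$ which fixes $r$ and misses a tooth. By Lemma \ref{lem:missed}, a tail of this tooth lies in a term of a chain. As the twin $S_t$ is lean, this contradicts Lemma \ref{lem:J}.
\end{proof}

\begin{proposition}\label{prop:parabolic}
If $T$ has a parabolic embedding $f$ and $\twin(T)$ is finite, then $T$ is a ray.
\end{proposition}

\begin{proof}
Let $x_0x_1\dots$ be the axis, $e$ its end, and $Z_i=T[x_{i+1},x_i]$. The trees $Z_i$ exhaust $T$, and each of them is disjoint from $f^j[T]$ for large $j$.

Suppose that a vertex $x$ has infinitely many non-trivial branches. Keep the branch at $x$ which contains $e$, cut $\aleph_0$ other branches down to two vertices, and delete the rest. The resulting subtree contains some $f^j[T]$, so it is a twin. In it $x$ absorbs the trivial tree, contrary to Proposition \ref{prop:absorb}.

Hence the vertices of degree at least two form a locally finite tree, in $T$ and in each of its twins. Leaves with the same neighbour are exchanged by an automorphism. So there are, up to isomorphism, only countably many rooted trees $(S,r)$ with $S\equiv T$. By Lemma \ref{lem:comb}, applied to the powers of $f$, no $Z_i$ contains a long comb. Therefore no end other than $e$ contains the spine of a long comb.

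If $e$ is the only end, then it is preserved by every embedding. Otherwise some $H_k$ contains a ray, and then so do $H_{k+p},H_{k+2p},\dots$. In that case $e$ is the unique end which contains the spine of a long comb, and again it is preserved by every embedding. Now apply Proposition \ref{prop:end}.
\end{proof}

\subsection{Proof of Theorem \ref{main-ends}}\label{sub:proof-ends}

Item (i) follows from Propositions \ref{prop:absorb} and \ref{prop:parabolic}.

For (ii), suppose first that $T$ is lean and that every embedding agrees somewhere with an automorphism. Let $f[T]\subseteq S\subseteq T$, and let $f$ agree at $x$ with an automorphism. Then
\[
(T,x)\leq(S,f(x))\leq(T,f(x))\simeq(T,x),
\]
so $S\simeq T$ by Lemma \ref{lem:rooted}. Thus $|\twin(T)|=1$.

Conversely, suppose that $\twin(T)$ is finite. Then $T$ is lean. Let $f$ be an embedding. If $f$ fixes a vertex, then it agrees there with the identity. If $f$ reverses an edge $xy$, then $(T,x)\equiv(T,y)$, and Lemma \ref{lem:rooted} gives an automorphism sending $x$ to $y$. If $f$ is not elliptic, then no vertex has a finite orbit. So the preserved set consists of ends, and Proposition \ref{prop:end} applies.

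Finally, let $T$ be locally finite. If $f$ agrees at $x$ with an automorphism $g$, then $g^{-1}f$ permutes each of the finite balls around $x$, so $f$ is onto. \hfill$\Box$

\section{Trees labelled by a free group}\label{sec:free}

As in \cite{ALTW}, we build trees whose twins differ from each other in finitely many places, and we force the embeddings to respect the construction by means of gadgets. The new point is that the necessary identifications between twins are all supplied by one lemma on free groups.

\subsection{A labelling and its finite modifications}

A group $G$ acts on the maps $\varphi\colon G\to Q$ by $\varphi^h(g)=\varphi(hg)$.

\begin{lemma}\label{lem:free}
Let $Q$ be a set which has two elements or is uncountable, and let $G$ be free of rank $\kappa=|Q|+\aleph_0$. There is a map $\ell\colon G\to Q$ such that the set $\LL$ of maps which differ from $\ell$ at finitely many points is invariant, and $G$ acts freely and transitively on $\LL$.
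\end{lemma}

\begin{proof}
Let $(s_\alpha)_{\alpha<\kappa}$ be a basis, and let $G_\alpha$ be generated by the $s_\beta$ with $\beta<\alpha$. A \emph{patch} is a map from a finite subset of $G$ into $Q$. Let $\ell[\pi]$ denote the map equal to the patch $\pi$ on its domain and to $\ell$ elsewhere.

Suppose that we are given, for each $\alpha$, a patch $\pi_\alpha$ with domain in $G_\alpha$. Choose $\ell(1)$ arbitrarily. For a reduced word $tg$ with first letter $t$, put
\[
\ell(tg)=\begin{cases}\pi_\alpha(g)&\text{if $t=s_\alpha$ and $g$ is in the domain of $\pi_\alpha$,}\\ \ell(g)&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:patch}
\ell^{s_\alpha}=\ell[\pi_\alpha].
\end{equation}
Indeed, at a word $g$ which does not begin with $s_\alpha^{-1}$ this is the definition. If $g=s_\alpha^{-1}g'$ is reduced, then $g\notin G_\alpha$ and $\ell(g)=\ell(g')=\ell(s_\alpha g)$. It follows from \eqref{eq:patch} that $\LL$ is invariant and that
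\begin{equation}\label{eq:outside}
\ell(hg)=\ell(g)\quad\text{for $h\in G_\alpha$ and $g\notin G_\alpha$.}
\end{equation}

Call a patch $\pi$ \emph{pending at $\alpha$} if its domain is in $G_\alpha$ and $\ell[\pi]\neq\ell^h$ for all $h\in G_\alpha$. By \eqref{eq:outside} this depends only on the restriction of $\ell$ to $G_\alpha$, hence only on the $\pi_\beta$ with $\beta<\alpha$. So we may choose the patches recursively. Well-order all patches in type $\kappa$, and let $\pi_\alpha$ be the first patch pending at $\alpha$, or the empty patch if there is none.

A chosen patch is never pending again. A given patch $\pi$ has fewer than $\kappa$ predecessors, and its domain lies in $G_\alpha$ at $\kappa$ stages $\alpha$. So it cannot be pending at all these stages, and $\ell[\pi]=\ell^h$ for some $h$. Thus the action is transitive.

For $w\in G$ let $\Delta(w)=\{g:\ell(wg)\neq\ell(g)\}$.

\begin{claim}\label{claim:cosets}
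Suppose that $H=G_\alpha$ acts freely on $\LL$ and that $\pi_\alpha$ is pending at $\alpha$. Let $s=s_\alpha$, and let $w=h_ms^{\varepsilon_m}\cdots h_1s^{\varepsilon_1}h_0$ be reduced, with $h_j\in H$ and $\varepsilon_j=\pm1$. Put $w_0=1$, $w_j=s^{\varepsilon_j}h_{j-1}w_{j-1}$ and $C_j=w_j^{-1}H$. Then $\Delta(w)\subseteq C_0\cup\dots\cup C_m$, and $\Delta(w)$ meets $C_j$ for $0<j<m$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:cosets}.}
Reduced words in $C_j$ have exactly $j$ letters $s^{\pm1}$, so the $C_j$ are disjoint. For $g\in G$ consider the sequence
\[
g=w_0g,\ h_0w_0g,\ w_1g,\ h_1w_1g,\ \dots,\ w_mg,\ h_mw_mg=wg.
\]
The terms $w_jg$ and $h_jw_jg$ lie in $H$ exactly when $g\in C_j$. By \eqref{eq:patch} and \eqref{eq:outside}, two consecutive terms outside $H$ have the same label. This proves the first assertion.

Put $\ell_1=\ell[\pi_\alpha]$ and $\ell_{-1}=\ell$. By \eqref{eq:patch}, $\ell(s^\varepsilon x)=\ell_\varepsilon(x)$ for $x\in H$ and $\varepsilon=\pm1$. So, for $0<j<m$ and $g=w_j^{-1}x$ with $x\in H$,
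\[
\ell(g)=\ell(s^{-\varepsilon_j}x)=\ell_{-\varepsilon_j}(x),\qquad
\ell(wg)=\ell(s^{\varepsilon_{j+1}}h_jx)=\ell_{\varepsilon_{j+1}}(h_jx).
\]
If $\Delta(w)$ misses $C_j$, then $\ell_{-\varepsilon_j}=(\ell_{\varepsilon_{j+1}})^{h_j}$ on $H$, and hence everywhere by \eqref{eq:outside}. If $\varepsilon_j=\varepsilon_{j+1}$, this says that $\pi_\alpha$ is not pending. If $\varepsilon_j=-\varepsilon_{j+1}$, it gives $h_j=1$, so that $w$ is not reduced. \hfill$\Box$

\smallskip
We now show by induction on $\alpha<\kappa$ that $G_\alpha$ acts freely on $\LL$ and that some patch is pending at $\alpha$. This will finish the proof. For $\alpha=0$, take a patch which changes $\ell(1)$. A limit stage occurs only if $Q$ is uncountable. There freeness is inherited, and since $|G_\alpha|<|Q|$, some patch with domain $\{1\}$ is pending.

Assume both statements for $\alpha$. Suppose that $w\in G_{\alpha+1}\setminus\{1\}$ fixes some $\varphi\in\LL$. After conjugation we may assume that $w$ is cyclically reduced. As $w\notin G_\alpha$, the reduced word $w^k$ has at least $k$ letters $s^{\pm1}$, so $|\Delta(w^k)|\geq k-1$ by Claim \ref{claim:cosets}. But if $\varphi$ differs from $\ell$ at $d$ points, then $|\Delta(w^k)|\leq2d$ for all $k$. This contradiction shows that $G_{\alpha+1}$ acts freely.

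Finally, a patch which changes $\ell$ at $s^2$ only is pending at $\alpha+1$. Otherwise $\Delta(w)=\{s^2\}$ for some $w\in G_{\alpha+1}$. By Claim \ref{claim:cosets} we would have $s^2\in C_2$, so $m\geq2$, and $\Delta(w)$ would also meet $C_1$.
\end{proof}

\subsection{Frames}\label{sub:frames}

Let $B$ be either the rooted tree with two vertices or the rooted binary tree. Let $Q$ be the set of types of subtrees of $B$ which contain the root. Then $|Q|$ is $2$ or $\cont$. By Lemma \ref{lem:rooted}, embeddability is a partial order on $Q$. Let $G$, $\ell$ and $\LL$ be given by Lemma \ref{lem:free}, and let $G'$ be the kernel of a homomorphism of $G$ onto $\Z/n\Z$.

Let $\Gamma$ be a tree with distinct vertices $z_g$, $g\in G$. For $\varphi\colon G\to Q$, let $\Gamma(\varphi)$ be obtained by gluing a copy of $\varphi(g)$, by its root, to each $z_g$.

\begin{definition}
The tree $\Gamma$ is a \emph{frame} if the following hold.
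\begin{enumerate}[(F1)]
\item For each $h\in G'$, some automorphism of $\Gamma$ sends every $z_g$ to $z_{hg}$.
\item Every embedding $f\colon\Gamma(\varphi)\to\Gamma(\psi)$ maps $\Gamma$ into $\Gamma$, and there is $h\in G'$ such that, for all $g$, it embeds the rooted tree glued at $z_g$ into the one glued at $z_{hg}$.
\item For such $f$, every subtree between $f[\Gamma]$ and $\Gamma$ is isomorphic to $\Gamma$ by a map fixing all $z_g$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:frame}
If $\Gamma$ is a frame, then the twins of $\Gamma(\ell)$ are, up to isomorphism, the trees $\Gamma(\varphi)$ with $\varphi\in\LL$, and $|\twin(\Gamma(\ell))|=n$.
\end{proposition}

\begin{proof}
By (F1), $\Gamma(\varphi^h)\simeq\Gamma(\varphi)$ for $h\in G'$. By (F2), an embedding $\Gamma(\varphi)\to\Gamma(\psi)$ gives $\varphi\leq\psi^h$ pointwise for some $h\in G'$, with equality if the embedding is onto. So the isomorphism types of the $\Gamma(\varphi)$, $\varphi\in\LL$, correspond to the orbits of $G'$ on $\LL$. There are $n$ of these by Lemma \ref{lem:free}.

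Let $f$ be an embedding of $\Gamma(\ell)$. By (F2) and (F3), a subtree containing its image is isomorphic to some $\Gamma(\varphi)$ with $\ell\leq\varphi^h\leq\ell^h$. Since $\ell^h\in\LL$, we get $\varphi\in\LL$.

It remains to see that all $\Gamma(\varphi)$, $\varphi\in\LL$, are twins. Any two members of $\LL$ have an upper bound in $\LL$, so it suffices to consider $\varphi\leq\psi$. By transitivity $\psi=\varphi^h$ for some $h\in G$. Then $\varphi\leq\varphi^h\leq\dots\leq\varphi^{h^n}$ and $h^n\in G'$. Hence $\Gamma(\varphi)\leq\Gamma(\psi)\leq\Gamma(\varphi^{h^n})\simeq\Gamma(\varphi)$.
\end{proof}

\subsection{Proof of Theorem \ref{main-cubic}}\label{sub:cubic}

Let $B$ have two vertices, so that $G$ has a basis $s_0,s_1,\dots$. Take vertices $u_{g,j}$ for $g\in G$ and $j\in\N$. Join $u_{g,j}$ to $u_{g,j+1}$ by a path of length $4$. Join $u_{g,2i}$ to $u_{gs_i,2i+1}$ by a path, called a \emph{rung}, of length
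\[
5\ \text{ if $i=0$ and $g\in G'$},\qquad 6\ \text{ if $i=0$ and $g\notin G'$},\qquad 7\ \text{ if $i\geq1$}.
\]
Add a leaf $z_g$ adjacent to $u_{g,0}$. The resulting graph $\Gamma$ is a tree, because the rungs connect the rays indexed by $g\in G$ in the pattern of the Cayley tree of $G$. Condition (F1) is clear.

In $\Gamma(\varphi)$ the vertices $u_{g,j}$ have degree three, and all others have smaller degree. Two vertices of degree three at distance less than $8$ are the endpoints of one of the paths above. So an embedding $f\colon\Gamma(\varphi)\to\Gamma(\psi)$ maps each of these paths onto one of the same length. The paths of length $4$ show that
\[
f(u_{g,j})=u_{\sigma(g),\,j+k(g)}
\]
for some $\sigma(g)\in G$ and $k(g)\geq0$. The rung at $u_{g,1}$ has length at most $6$, so $k(g)=0$. The rungs now give $\sigma(gs_i)=\sigma(g)s_i$, whence $\sigma(g)=hg$ with $h=\sigma(1)$. The rung at $u_{1,0}$ has length $5$, so $h\in G'$. Finally $f(z_g)=z_{hg}$, since the other two neighbours of $u_{hg,0}$ are taken. Thus (F2) holds, and so does (F3), because $f[\Gamma]=\Gamma$.

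By Proposition \ref{prop:frame}, $\Gamma(\ell)$ has exactly $n$ twins. If $f$ is an automorphism of $\Gamma(\varphi)$ with $\varphi\in\LL$, then $\varphi=\varphi^h$. So $h=1$, and $f$ is the identity. \hfill$\Box$

\section{The kernel and a proof of Theorems \ref{main-kernel} and \ref{main-problem}}\label{sec:kernel}

\subsection{Embeddings which shrink the kernel}

\begin{proposition}\label{prop:shrink}
Suppose that $\twin(T)$ is finite, let $K=\Ker(T)$, and suppose that $f[K]\neq K$ for some embedding $f$. Then $|K|\geq\cont$, and $K$ is not elementary.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:kernel}, $T\setminus f[T]$ contains a subdivision of the binary tree, and hence a long comb. Take the twins $S_t$ of Lemma \ref{lem:comb}. For $\cont$ values of $t$ there is an isomorphism $h_t$ of $S_t$ onto one fixed $S_{t_0}$. Each $h_t$ induces an automorphism of the common kernel $f[K]$. If $h_s(r)=h_t(r)$ for some $r\in f[K]$, then $(S_s,r)\simeq(S_t,r)$, so $s=t$. As $f[K]\simeq K$, the tree $K$ has $\cont$ automorphisms, no two of which agree at any vertex.

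Hence every vertex of $K$ has an orbit of size at least $\cont$. So $|K|\geq\cont$, and no non-empty finite set of vertices is preserved. Suppose that a non-empty finite set of ends is preserved. Choose a ray in each of these ends, and let $Y$ be the union of these rays. Every automorphism maps some vertex of $Y$ into $Y$. Since $Y$ is countable, two of our automorphisms agree at a vertex, a contradiction.
\end{proof}

\subsection{Frames over a given tree}

A \emph{code} is a non-trivial rayless rooted tree in which every chain consists of trivial branches. Codes are lean. For an infinite cardinal $\theta$, let $\St_\theta$ be the star with $\theta$ leaves, rooted at its centre. If $X$ and $X'$ are codes, then $\St_\theta*X$ is a code, and $\St_\theta*X\leq\St_\theta*X'$ implies $X\leq X'$.

\begin{lemma}\label{lem:codes}
If there is no inaccessible cardinal $\leq\lambda$, then there are $\lambda$ codes none of which embeds in another.
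\end{lemma}

\begin{proof}
Call a cardinal \emph{good} if there is such a family, an \emph{antichain}, of that size. We show that the least cardinal which is not good, if there is one, is inaccessible.

Root a finite path at one endpoint and add two leaves at the other. These trees show that $\aleph_0$ is good.

Let $\nu$ be infinite and good, and let $(X_{i,\varepsilon})_{i<\nu,\,\varepsilon<2}$ be an antichain. For $\sigma\in2^\nu$, take the tree whose branches at the root are the $X_{i,\sigma(i)}$. These trees form an antichain of codes, so $2^\nu$ is good.

Let $(X_i)_{i\in I}$, and $(Y_{i,j})_{j<\nu_i}$ for each $i\in I$, be antichains. Choose an infinite $\theta$ larger than the sizes of all these trees. For each pair $(i,j)$, take the tree with exactly two branches at the root, namely $\St_\theta*X_i$ and $Y_{i,j}$. An embedding between two such codes sends first branch to first branch, and therefore second to second. So they form an antichain, and $\sum_{i}\nu_i$ is good.
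\end{proof}

\begin{lemma}\label{lem:over}
Let $G$ and $G'$ be as in Subsection \ref{sub:frames}. Suppose that $G$ acts on a tree $K$ so that every $g\neq1$ moves every vertex to distance at least $3$, and that there is no inaccessible cardinal $\leq|K|$. Then there is a frame $\Gamma\supseteq K$ such that the $z_g$ lie in $K$ and the components of $\Gamma\setminus K$ are rayless. If $K$ is locally finite, then $\Gamma$ can be chosen countable.
\end{lemma}

\begin{proof}
Fix $o\in K$ and put $z_g=go$. By Lemma \ref{lem:codes}, there is an antichain of codes indexed by the orbits of $G'$ on $K$. Let $C_x$ be the code of the orbit of $x$. Let $\theta$ be an infinite cardinal larger than all degrees in $K$ and in these codes. If $K$ is locally finite, take finite codes and $\theta=\aleph_0$. Form $\Gamma$ by adding at each $x\in K$ a new branch $P_x=\St_\theta*C_x$, with root $x^*$. Then (F1) holds.

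Let $f\colon\Gamma(\varphi)\to\Gamma(\psi)$ be an embedding. The vertices of degree at least $\theta$ are the $x^*$, so $f$ maps them to one another. The vertex $x$ follows $x^*$ on the path to any other $y^*$. Hence $f(x)\in K$ and $f(x^*)=f(x)^*$, and $f$ embeds $P_x$ into $P_{f(x)}$. Thus $C_x\leq C_{f(x)}$, that is, $f(x)\in G'x$.

Choose $h\in G'$ with $f(o)=ho$. Suppose that $f(x)=hx$ and that $y\in K$ is adjacent to $x$. Then $f(y)$ and $hy$ are neighbours of $hx$ in the same orbit. Their distance is at most $2$, so they are equal. By induction, $f$ agrees with $h$ on $K$. All neighbours of $hx$ in $\Gamma$ are now images of neighbours of $x$ in $\Gamma$, so glued trees go into glued trees. This proves (F2).

A subtree between $f[\Gamma]$ and $\Gamma$ contains $K$, and it meets each $P_x$ in a rooted twin of $P_x$. So (F3) follows from Lemma \ref{lem:rooted}.
\end{proof}

\subsection{Proof of Theorem \ref{main-kernel}}

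(i) Let $T$ have kernel $K$ and finitely many twins. A ray has one twin, so assume that $T$ is not a ray. If $K$ is non-empty and elementary, then by Proposition \ref{prop:shrink} every embedding of $T$ induces an automorphism of $K$. So all embeddings preserve the same non-empty finite set of vertices or of ends. If $K$ is empty, this holds by Theorem \ref{thm:LPS}. In both cases $|\twin(T)|=1$ by Theorem \ref{main-ends}(ii).

(ii) By Theorem \ref{thm:PV}, a free group $F$ of rank two acts freely on the vertices of $K$. It reverses no edge, as it has no torsion. So $K$ is the universal cover of the multigraph $K/F$, whose fundamental group is $F$. Let $G$ be the commutator subgroup of $F$, which is free of rank $\aleph_0$. If $g\in G\setminus\{1\}$ and $x\in K$, then the path from $x$ to $gx$ projects to a closed walk without backtracking which is zero in homology. Such a walk cannot have length $1$ or $2$.

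Thus Lemma \ref{lem:over} applies, with $B$ the tree on two vertices. The tree $\Gamma(\ell)$ has exactly $n$ twins by Proposition \ref{prop:frame}. Its kernel is $\Ker(K)=K$ by Lemma \ref{lem:kernel}, and it is countable if $\Gamma$ is. \hfill$\Box$

\begin{remark}\label{rem:large}
Let $\kappa$ be an uncountable regular cardinal such that, in every sequence of $\kappa$ trees, some term embeds in a later one. By a theorem of Shelah \cite{Sh}, such cardinals exist under a mild large cardinal hypothesis. The same property then holds for rooted trees, as one sees by replacing $X$ by $\St_\theta*X$ for large $\theta$. If $|\Ker(T)|\geq\kappa$, then some vertex has $\kappa$ infinite branches. By the Erd\H{o}s--Dushnik--Miller relation $\kappa\to(\kappa,\omega)^2$, these include a chain. So $T$ is not lean, and $\twin(T)$ is infinite. Hence the conclusion of Theorem \ref{main-kernel}(ii) fails when $|K|\geq\kappa$.
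\end{remark}

\subsection{Proof of Theorem \ref{main-problem}}

The first assertion follows from Proposition \ref{prop:shrink}. For the second, let $B$ be the binary tree and $n=1$, so that $G=G'$ has rank $\cont$. Let $K$ be the Cayley tree of $G$ with each edge replaced by a path of length $3$, and let $\Gamma$ be the frame given by Lemma \ref{lem:over}. Choose $\varphi\in\LL$ with $\varphi(1)=B$, and put $T=\Gamma(\varphi)$. Then $|\twin(T)|=1$ by Proposition \ref{prop:frame}. The kernel of $T$ contains $K$ and lies in the union of $K$ and the glued trees, so it has size $\cont$.

Deleting the non-root vertices of the binary tree glued at $z_1$ leaves a subtree $\Gamma(\psi)$ with $\psi\in\LL$, which is isomorphic to $T$. So some embedding of $T$ misses these vertices, and they belong to $\Ker(T)$. \hfill$\Box$

\section{Countable trees and Thomass\'e's conjecture}\label{sec:count}

In this section all trees are countable, so each has at most $\cont$ siblings. For a vertex $x$ and $k\in\N$, the \emph{tuft} $F(x,k)$ consists of $x$ and of all branches at $x$ with at most $k$ vertices. A \emph{bare ray} is a branch which is a ray rooted at its first vertex. A set of vertices is \emph{thin} if it is covered by finitely many tufts and bare rays. Note that there are only countably many tufts and bare rays.

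\begin{definition}
Let $A$ be a subtree of $T$. A vertex of $T\setminus A$ is \emph{redundant} if it is a leaf of $T$ and its neighbour is adjacent to infinitely many leaves of $T$ which lie in $A$. The other vertices of $T\setminus A$ form the \emph{defect} of $A$ in $T$. The defect of an embedding is the defect of its image.
\end{definition}

\begin{theorem}\label{thm:thin}
For a countable tree $T$ the following are equivalent:
\begin{enumerate}[(i)]
\item $|\twin(T)|<\cont$;
\item every embedding of $T$ has a thin defect;
\item $|\twin(T)|\leq\aleph_0$.
\end{enumerate}
\end{theorem}

The proof relies on the three lemmas below.

\subsection{Thin defects}

\begin{lemma}\label{lem:elliptic}
Suppose that $|\twin(S)|<\cont$, and let $h$ be an embedding of $S$ which fixes a vertex. Then the defect of $h$ is covered by finitely many tufts.
\end{lemma}

\begin{proof}
We first show that each $J(x)$ is finite, by an increasing sequence argument of the kind used in \cite{HPW,WL}. Suppose that $A_0<A_1<\cdots$ lie in $J(x)$. For each pair $(i,j)\in\N^2$ choose a chain at $x$ with terms $\geq A_i$. Passing to subsequences, we may take these countably many chains pairwise disjoint. Shifting them shows that adding $\aleph_0$ copies of each $A_i$, as branches at $x$, gives a rooted twin $S^+$ of $(S,x)$.

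For a set $M$ of even integers, delete from $S^+$ all branches at $x$ isomorphic to some $A_i$ with $i\in M$. The result is still a rooted twin, since the copies of $A_i$ and of $A_{i+1}$ together fit into the copies of $A_{i+1}$. We get $\cont$ non-isomorphic rooted trees. A countable tree has only countably many choices of root, so $|\twin(S)|=\cont$, a contradiction.

By Proposition \ref{prop:absorb}, the set $R$ of vertices which absorb the trivial tree is finite. Let $k$ bound the sizes of the members of $J(x)$ for $x\in R$. Let $v\notin h[S]$, and take the chain $(S[x,y_i])$ given by Lemma \ref{lem:missed}. If $x\in R$, then $v\in F(x,k)$. If $x\notin R$, then all terms of the chain are trivial, because $x$ is adjacent to only countably many leaves. In this case $v=y_0$ is redundant.
\end{proof}

\begin{lemma}\label{lem:thin}
If $|\twin(T)|<\cont$, then every embedding $f$ of $T$ has a thin defect.
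\end{lemma}

\begin{proof}
Put $A=f[T]$, root $T$ at some $r\in A$, and suppose that the defect $N$ of $A$ is not thin.

\begin{claim}\label{claim:antichain}
There is an infinite set $V\subseteq N$ which meets each tuft in a finite set, and no member of which is a descendant of another.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:antichain}.}
By diagonalization, some infinite subset of $N$ meets each tuft and each bare ray in a finite set. By Ramsey's theorem, it has an infinite subset which either is as required or lies on a ray $C$ starting at $r$. In the second case a tail of $C$ avoids $A$, and no tail of $C$ is a bare ray. So infinitely many vertices of $C\setminus A$ have a child outside $C$. Choose one such child for each of them. These children belong to $N$, and none is a descendant of another. They have distinct depths, so only finitely many lie in any tuft. \hfill$\Box$

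\smallskip
Passing to an infinite subset of $V$, we arrange two further properties. First, distinct leaves of $T$ in $V$ have distinct parents. This is possible because $V$ meets each $F(x,1)$ in a finite set. Second, if $V$ meets infinitely many branches at some vertex $z$, we arrange that the members of $V$ lie in distinct non-trivial branches at $z$, none containing $r$. We then call $z$ \emph{exceptional}. Whether or not there is an exceptional vertex, $V$ meets only finitely many branches at each non-exceptional vertex.

For $v\in V$, let $P_v=T_v$ if $v$ is not a leaf. If $v$ is a leaf, let $P_v$ be the set of leaves outside $A$ which have the same parent as $v$. The sets $P_v$ are pairwise disjoint and avoid $A$. If $z$ is exceptional, then $P_v$ lies in the branch at $z$ which contains $v$. Write $V=\{v_q:q\in\Q\}$, and for $t\in\R$ put
\[
S_t=T\setminus\bigcup_{q>t}P_{v_q}.
\]
These subtrees contain $A$, so they are twins of $T$. The twins of $T$ give fewer than $\cont$ rooted types, so $(S_t,r)\simeq(S_s,r)$ for some $s<t$. By Lemma \ref{lem:elliptic}, the defect of $S_s$ in $S_t$ is covered by finitely many tufts of $S_t$.

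This defect contains $v=v_q$ whenever $s<q\leq t$. Indeed, $v\in S_t\setminus S_s$. If $v$ is not a leaf of $T$, then it is not a leaf of $S_t$. Suppose that $v$ is a leaf of $T$. Its parent $x$ is not exceptional. Let $y\in S_s$ be a leaf of $S_t$ adjacent to $x$. If $y$ is a leaf of $T$, then $y\in A$, since $P_v$ has been deleted from $S_s$. There are finitely many such $y$, because $v\in N$. Otherwise $y$ is the parent of a deleted member of $V$, so $V$ meets $T[x,y]$. Again there are finitely many such $y$. Thus $v$ is not redundant for $S_s$ in $S_t$.

Consequently some tuft of $S_t$ contains infinitely many members of $V$. They lie in infinitely many branches at its centre, so this centre is an exceptional vertex $z$. But for $v\in V\cap S_t$, the branch at $z$ containing $v$ is the same in $S_t$ as in $T$. So a tuft of $T$ contains infinitely many members of $V$, a contradiction.
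\end{proof}

\begin{lemma}\label{lem:counting}
Suppose that every embedding of $T$ has a thin defect. Consider the induced subgraphs $S$ of $T$ which contain the image of an embedding of $T$, and which meet each bare ray in a finite or cofinite subset. They have only countably many isomorphism types.
\end{lemma}

\begin{proof}
Let $f[T]\subseteq S$. Adding to $S$ all vertices which are redundant for $f[T]$ does not change its type, since we only add leaves at vertices which already carry $\aleph_0$ leaves. So we may assume that $T\setminus S\subseteq W$, where $W$ is a union of finitely many tufts $F(x,k)$, all with the same $k$, and finitely many bare rays. There are countably many such $W$, so we may fix one.

Let $X$ be a non-empty finite subtree containing the centres of these tufts and the vertices at which these bare rays are attached. The components of $T\setminus X$ which meet $W$ are finitely many bare rays, together with branches of at most $k$ vertices. The type of $S$ is determined by the following data:
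\begin{enumerate}[(a)]
\item the set $S\cap X$;
\item the intersections of $S$ with those finitely many rays;
\item for each $x\in X$, the number of those finite branches $C$ at $x$ for which the pair $(C,C\cap S)$ has each of its finitely many possible types.
\end{enumerate}
There are countably many possibilities for these data.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:thin}.}
The implication (i)$\Rightarrow$(ii) is Lemma \ref{lem:thin}. A subtree meets a ray in an interval, so (ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:counting}. The implication (iii)$\Rightarrow$(i) is trivial. \hfill$\Box$

\subsection{Proof of Theorem \ref{main-count}}

The first assertion is contained in Theorem \ref{thm:thin}. Up to isomorphism, the siblings of $T$ are the induced subgraphs of $T$ which contain the image of an embedding. If all of them are connected, their number is $|\twin(T)|$. Otherwise $T$ together with an isolated vertex is isomorphic to an induced subgraph of $T$. By iteration, $T$ together with any finite number of isolated vertices is a sibling, so there are infinitely many siblings.

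It remains to show that if $T$ has fewer than $\cont$ siblings, then it has countably many. By Theorem \ref{thm:thin}, all defects are thin. Moreover, no embedding $f$ misses a ray. For otherwise a tail of this ray has no neighbour in $f[T]$, and we can add to $f[T]$ finite paths with any prescribed set of lengths, as separate components. This would give $\cont$ siblings. Hence the image of every embedding contains a tail of each bare ray, and Lemma \ref{lem:counting} applies to all siblings. \hfill$\Box$

\begin{remark}
The numbers of twins of countable trees are exactly the positive integers, $\aleph_0$ and $\cont$. The integers occur by \cite{ALTW} or by Theorem \ref{main-cubic}, and the binary tree has $\cont$ twins by Theorem \ref{thm:thin}. Now let $T$ consist of $\aleph_\alpha$ paths of length two with a common endpoint. Its twins are obtained by adding at most $\aleph_\alpha$ leaves at this endpoint, so their number is $|\alpha|+\aleph_0$. For $\alpha=0$ this gives the value $\aleph_0$. For general $\alpha$ it shows that every infinite cardinal occurs once countability is dropped.
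\end{remark}

\end{document}
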